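# Convergent self-energy and exact spectral edge of the semi-Dirac Fermi polaron beyond ladder approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a semi-Dirac impurity coupled to a two-dimensional Fermi bath by a contact interaction $g$ with a momentum cutoff, at zero temperature and in infinite volume. This polaron has so far been treated within the ladder approximation. We prove that the full diagrammatic series for its self-energy converges in a complex disc $|g|<g_0$. The disc is the same for all momenta, for frequencies arbitrarily close to the threshold, and for gap parameters $D$ on both sides of the merging of the Dirac points. The energy, residue $Z$ and effective masses are analytic in $g$, and the velocity along the relativistic direction is renormalized exactly by the factor $Z$. We then determine the edge of the spectral function to all orders. The incoherent weight within $\omega$ of the pole is asymptotic to a constant times $\sqrt\omega$ for $D>0$, $\omega\ln(1/\omega)$ for $D=0$, and $\omega$ for $D<0$. The constants are given in terms of the quasiparticle parameters. The attractive ladder approximation has a gap in this region, and its energy fails at order $g^3$. The results also hold for a parabolic impurity.

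## 1 Introduction

We study a semi-Dirac impurity in a two-dimensional (2D) Fermi gas, keeping every diagram of its self-energy. A semi-Dirac band is quadratic in one direction and linear in the other. It occurs at the critical value $D=0$ of a gap parameter, between a gapped phase ($D>0$) and a phase with two Dirac cones ($D<0$) [1]. Wu [2] computed the self-energy, spectral function, effective mass and residue of the corresponding Fermi polaron at weak coupling. That calculation uses the ladder approximation, which keeps one particle-hole pair [3], and has no error estimate. Semi-Dirac polarons dressed by phonons have also been studied [4].

An error estimate is not routine even at weak coupling. The polaron lies at the edge of a continuum of particle-hole pairs, and for a static impurity these pairs destroy the quasiparticle [5]. For a parabolic impurity in 2D, second-order perturbation theory [6] and a large-mass saddle point [7] give a finite residue and an $\omega^{-1/2}$ edge. Heavy impurities have since been treated by diagram resummation and by a mass-gap theory [8]. Diagrammatic Monte Carlo [9] now reaches order 40 and indicates a finite radius of convergence for the ladder-resummed series in three dimensions [10]. Rigorous work on the 2D parabolic polaron has established stability and the weak-coupling asymptotics of the energy [11]. Analyticity in the coupling is known for particles coupled to massless bosons [12]. There a soft excitation carries a small momentum, whereas a soft particle-hole pair can carry any momentum up to $2k_F$.

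Here we prove that the zero-temperature series converges, and we obtain the exact edge of the spectral function. To our knowledge neither has been proved before, for a semi-Dirac or a parabolic impurity.

We eliminate the bath one energy shell at a time, in the spirit of Anderson's scaling and Pizzo's iteration [13]. We use the Feshbach map and the Wick reordering of Bach, Fröhlich and Sigal [14]. The boundedness of fermion operators removes the factorial growth of the number of diagrams, as in Ref. [15]. The iteration converges because the impurity spreads while the bath propagator decays with distance. Rosch and Kopp [7] identified this long-distance behavior as what controls the spectral function.

In Sec. 2 we define the model and state the results. In Sec. 3 we bound the impurity propagator. In Sec. 4 we construct the self-energy and compare it with the ladder approximation. In Sec. 5 we derive the spectral edge. Appendix A treats the bare propagator and Appendix B the particle-hole phase space.

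Throughout, the impurity occupies a single band and the vertex has no chiral overlap factor, as in the Hamiltonian of Appendix A of Ref. [2]. The momentum cutoff is fixed.

## 2 Model

We use units with $\hbar=2m_x=v_y=1$ and measure the impurity energy from the band bottom:

$$
\varepsilon(p)=\sqrt{(p_x^2+D)^2+p_y^2}-D_+,\qquad D_+=\max(D,0),\qquad |D|\le1. \tag{1}
$$

The minima are at $\pm p_0$, where $p_0=(b,0)$ and $b=\sqrt{\max(-D,0)}$.

The bath consists of spinless fermions $c_k$ of mass $m$ with $|k|<\Lambda$. It has Fermi momentum $0<k_F<\Lambda$, Fermi velocity $v_F$ and density $n_b=k_F^2/4\pi$. Put $a_k=c_k$ outside the Fermi sea and $a_k=c_{-k}^\dagger$ inside. The Fermi sea $|0\rangle$ is then the vacuum, and mode $k$ has momentum $k$ and energy $\omega_k=|k^2-k_F^2|/2m$. Let $H_b$ and $P_b$ be the total energy and momentum of these excitations.

After the Lee-Low-Pines transformation [16], the Hamiltonian of the infinite system at total momentum $p$ reads

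$$
H(p)=\varepsilon(p-P_b)+H_b+gn_b+W_0,\qquad
W_0=g\,(a_+^\dagger a_+-a_-^\dagger a_-+a_+^\dagger a_-^\dagger+a_-a_+). \tag{2}
$$

Here $a_\pm=\int u_\pm(k)a_k\,d^2k$. The function $u_+$ equals $1/2\pi$ on the particle modes, $u_-$ equals $1/2\pi$ on the hole modes, and both vanish elsewhere.

**Result 1 (convergence).** *There are $g_0,C>0$, depending only on $m,k_F,\Lambda$, with the following properties. For each $|D|\le1$ there is a function $E(g)$, analytic in the complex disc $|g|<g_0$, such that $G(p,z)=\langle0|(H(p)-E+z)^{-1}|0\rangle$ exists for all $p$ and $\mathrm{Re}\,z>0$. It satisfies*

$$
G(p,z)^{-1}=z+\varepsilon(p)+\Sigma(p,z),\qquad |\Sigma(p,z)|\le C|g|^2\big(|z|+\varepsilon(p)\big), \tag{3}
$$

*with $\Sigma$ analytic in $g$. As $z\to0$ and $p\to\pm p_0$,*

$$
G(p,z)^{-1}=\frac{z+E^*(p)}{Z}+o\big(|z|+\varepsilon(p)\big),\qquad
E^*(p)=Z\big[\varepsilon(p)+\alpha_x(p_x^2-b^2)+\alpha_yp_y^2\big]. \tag{4}
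$$

*The coefficients are analytic in $g$, with $|Z-1|+|\alpha_x|+D_+|\alpha_y|\le C|g|^2$ and $\alpha_y=0$ for $D\le0$.*

For real $g$ it follows that $E$ is the ground-state energy and that $G(p,z)=\int_{\omega\ge0}A(p,d\omega)/(z+\omega)$. The spectral function $A(p_0,\cdot)$ has a delta peak of weight $Z$ at $\omega=0$. Let $N(\omega)$ be its weight in $(0,\omega]$, and put $c_F=k_F/(2\pi)^4$.

**Result 2 (spectral edge).** *Let $g$ be real with $0<|g|<g_0$. As $\omega\to0^+$,*

$$
N(\omega)\sim\begin{cases}
\displaystyle \frac{8Zc_F}{3v_F^2}\,\sqrt\omega\int d\hat n\,f(\hat n)^2\sqrt{2m_\perp^*(\hat n)}, & D>0,\\[3mm]
\displaystyle \frac{2c_F}{v_F^2}\,f(\hat y)^2\;\omega\ln\frac1\omega, & D=0,\\[3mm]
\displaystyle Zc_F\,\omega\iint_{\hat n\cdot\hat e>0}d\hat n\,d\hat e\,\frac{f(\hat n)^2\;\hat n\cdot\hat e}{[v_F\,\hat n\cdot\hat e+v^*(\hat e)]^3}, & D<0.
\end{cases} \tag{5}
$$

The integrals run over unit vectors, and $\sim$ means that the ratio tends to one. The function $f(\hat n)=|g|+O(g^2)$, defined in Sec. 5, is the modulus of the exact forward-scattering amplitude between the polaron and a fermion at $k_F\hat n$. The mass $m_\perp^*(\hat n)$ is that of the band $E^*$ in the direction perpendicular to $\hat n$. The cone velocity is $v^*(\hat e)=\lim_{u\to0^+}E^*(p_0-u\hat e)/u$.

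We set $\kappa=1/2$ for $D>0$ and $\kappa=1$ for $D\le0$. Constants $C$ depend only on $m,k_F,\Lambda$, except in Sec. 5 and Appendix B, where $D$ and $g$ are fixed as well.

## 3 Propagation of the semi-Dirac impurity

### 3.1 Bare propagator

The imaginary time needed to travel to $r=(x,y)$ is of order

$$
\tau(r)=\tau_x(x)+\tau_y(y),\qquad \tau_x=\min(x^2,|x|/b),\qquad \tau_y=|y|+D_+y^2 .
$$

Each term increases with the modulus of its argument, while $\tau_x/x^2$ and $\tau_y/y^2$ do not increase. Hence $\sqrt\tau$ is subadditive. The weight $w_\sigma(r)=1+\sqrt{\sigma\tau(r)}$ is therefore both subadditive and submultiplicative. Also $\tau(r)\le\langle r\rangle^2$, where $\langle r\rangle=1+|r|$.

Let $K_t(r)$ have Fourier transform $e^{-t\varepsilon(p)}$. Let $\nabla_{r'}$ be the Fourier multiplier $\cos(p_xx')\cos(p_yy')-\cos(bx')$. With $\|F\|_{(t)}=\int|F|\,w_{1/t}^{7/4}d^2r$, Appendix A shows that

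$$
\|K_t\|_{(t)}+t\|\partial_tK_t\|_{(t)}\le C,\qquad \|\nabla_{r'}K_t\|_{(t)}\le C\tau(r')/t, \tag{6}
$$

$$
\sup_{r_0}\|\langle r-r_0\rangle^{-\beta}K_t\|_{(t)}\le C_\beta\,t^{-\kappa\beta}\qquad(0\le\beta<1). \tag{7}
$$

### 3.2 Dressed propagator

Write $X=(t,r)$ with $t\ge0$. For a complex measure $S$ put $\hat S(z,p)=\int e^{-zt+ip\cdot r}S(dX)$. Suppose that $S$ is finite, is even in $x$ and in $y$, and that

$$
\eta=\int\big(t+\tau(r)\big)\,|S|(dX)
$$

is below a sufficiently small constant. Let $B=S-\hat S(0,p_0)\delta_0$. We claim that

$$
|\hat B(z,p)|\le C\eta\big(|z|+\varepsilon(p)\big)\qquad(\mathrm{Re}\,z\ge0). \tag{8}
$$

We also claim that $(z+\varepsilon+\hat B)^{-1}=\hat R$ for $\mathrm{Re}\,z>0$, where $R$ is even in $x$ and $y$ and, for every $\sigma>0$,

$$
\sup_{r_0}\int e^{-\sigma t}\,w_\sigma^{7/4}\,\langle r-r_0\rangle^{-\beta}\,|R|(dX)\le C_\beta\,\sigma^{\kappa\beta-1}\qquad(0\le\beta<1). \tag{9}
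$$

Taking $t=1/\varepsilon(p)$ in Eq. (6) bounds the symbol of $\nabla_{r'}$ by $C\tau(r')\varepsilon(p)$. Together with $|e^{-zt}-1|\le|z|t$, this gives Eq. (8).

For Eq. (9) we use the norm $|F|_\sigma=\int e^{-\sigma t}w_\sigma^{7/4}|F|$, which is submultiplicative under convolution. For $\nu\ge0$ let $\phi_\nu=te^{-\nu t}K_t$, whose transform is $(z+\varepsilon+\nu)^{-2}$, and put $\lambda=\sigma+\nu$. Since $w_\sigma\le(1+\sigma t)^{1/2}w_{1/t}$, Eq. (6) gives

$$
|\phi_\nu|_\sigma\le C\lambda^{-2},\qquad |\partial_t\phi_\nu|_\sigma\le C\lambda^{-1},\qquad |\nabla_{r'}\phi_\nu|_\sigma\le C\tau(r')\lambda^{-1}.
$$

The convolution $B*\phi_\nu$ is the integral of $\phi_\nu(\cdot-X')-\cos(bx')\phi_\nu$ against $S(dX')$. We may average this integrand over the signs of $x'$ and $y'$. Its norm is then at most $C(t'+\tau(r'))/\lambda$. This follows from the first bound when $\lambda(t'+\tau(r'))\ge1$, and from the other two otherwise. Hence $|B*\phi_\nu|_\sigma\le C\eta/\lambda$.

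Now put $c_n=(2n+1)!/n!^2\le(2n+1)4^n$ and define

$$
R=\sum_{n\ge0}(-1)^nc_n\int_0^\infty\nu^n\,(B*\phi_\nu)^{*n}*\phi_\nu\,d\nu .
$$

Because $c_n\int_0^\infty\nu^n(\zeta+\nu)^{-2n-2}d\nu=\zeta^{-n-1}$, its transform is the geometric series for $(z+\varepsilon+\hat B)^{-1}$. We apply the factor $\langle r-r_0\rangle^{-\beta}$ to the last $\phi_\nu$. The other factors only shift $r_0$. By Eq. (7), the left side of Eq. (9) is at most

$$
C_\beta\sum_nc_n(C\eta)^n\int_0^\infty(\sigma+\nu)^{\kappa\beta-2}d\nu\le C_\beta\,\sigma^{\kappa\beta-1}.
$$

## 4 Polaronic effects: self-energy to all orders

### 4.1 Effective interactions

In Secs. 4.1 and 4.2 we drop the constant $gn_b$ from $H(p)$. Let $\sigma_j=4^{-j}\sup_k\omega_k$, and let $\mathcal F_j$ be the Fock space of the modes with $\omega_k\le\sigma_j$.

A *leg* with label $\ell=(\pm,s,\rho)$, where $s\ge0$ and $\rho\in\mathbb R^2$, is an operator

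$$
a^{\#}(\ell)=\int u_\pm(k)\,e^{-s\omega_k-ik\cdot\rho}\,a_k^{\#}\,d^2k,\qquad a^{\#}=a\ \text{or}\ a^\dagger .
$$

By the anticommutation relations, its norm on $\mathcal F_j$ is at most $\gamma_j=\sqrt{m\sigma_j/2\pi}$. Define $U(X)=\exp[-t(z+H_b)+ir\cdot(p-P_b)]$. If $\ell+X$ denotes the shift of $(s,\rho)$ by $(t,r)$, then

$$
U(X)a^\dagger(\ell)=a^\dagger(\ell+X)U(X),\qquad a(\ell)U(X)=U(X)a(\ell+X). \tag{10}
$$

A *monomial* $M=a^\dagger\cdots a^\dagger\,U(X)\,a\cdots a$ is a normal-ordered product with an even number $|M|$ of legs. Let $w_j(M)$ be the largest value of $w_{\sigma_j}$ at $r$ and at the positions $\rho$ of the legs. An *interaction* $V$ is a complex measure on the labels of monomials, with norm

$$
\|V\|_j=\int(4\gamma_j)^{|M|}\,e^{\theta_jt}\,w_j(M)^2\,|V|(dM). \tag{11}
$$

The numbers $\theta_j$ are fixed below. We also write $V$ for the operator $\int M\,V(dM)$. On $\mathcal F_j$ its norm is at most $\|V\|_j$ when $\mathrm{Re}\,z\ge-\theta_j$.

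We construct interactions $V_1,V_2,\dots$ and energies $E_0=0,E_1,\dots$ by induction, with $\theta_0=\sigma_0$ and $\theta_j=\mathrm{Re}\,E_{j-1}+\sigma_j/2$. Split $W_0+V_1+\dots+V_j$ into its legless part $S_j$ and the remainder $W_j$. Put

$$
L_j(z,p)=z+\varepsilon(p)+\hat S_j(z,p),\qquad F_j(z)=L_j(z+H_b,\,p-P_b)+W_j\quad\text{on }\mathcal F_j .
$$

The induction hypothesis at step $j$ has three parts.

(i) For $1\le i\le j$, the interaction $V_i$ is invariant under both reflections and conserves the number of particles minus holes. Moreover,

$$
\|V_i\|_i\le C_1|g|^2\sigma_i^{9/8},\qquad |E_i-E_{i-1}|\le2C_1|g|^2\sigma_i^{9/8}. \tag{12}
$$

(ii) $L_j(-E_j,p_0)=0$.

(iii) For $\mathrm{Re}\,z>-\theta_j$, the operator $F_j(z)$ is invertible if and only if $H(p)+z$ is. The two inverses have the same vacuum expectation.

All three hold for $j=0$. We will first fix $C_1$ and then take $g_0$ small, with $C_1g_0\le1$. Then $|E_i-E_{i-1}|\le\sigma_i/8$, so the $\theta_i$ decrease and $\mathrm{Re}\,E_j\le\theta_i-\sigma_i/3$ for $i\le j$.

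A monomial with at least two legs gains a factor $\sigma_j/\sigma_i$ when norm $i$ is replaced by norm $j$. Also $\tau\le w_{\sigma_i}^2/\sigma_i$. Summing Eq. (12) over $i$ therefore gives

$$
\|W_j\|_j\le C|g|\sigma_j,\qquad \int(t+\tau)\,|e^{E_jt}S_j|\le CC_1|g|^2, \tag{13}
$$

with $C$ independent of $C_1$.

### 4.2 Elimination of one energy shell

Let $\mathcal P$ project onto the states with no excitation in the shell $\sigma_{j+1}<\omega_k\le\sigma_j$, and let $\mathcal Q=1-\mathcal P$.

By (ii) and Eq. (13), Sec. 3.2 applies to $e^{E_jt}S_j$. Hence $1/L_j=\hat R_j$ with $R_j=e^{-E_jt}R$. Equation (9) with $\sigma=\sigma_{j+1}/2$ gives

$$
\sup_{r_0}\int e^{(\theta_{j+1}-\sigma_{j+1})t}\,w_{\sigma_j}^{7/4}\,\langle r-r_0\rangle^{-\beta}\,|R_j|\le C_\beta\,\sigma_j^{\kappa\beta-1}. \tag{14}
$$

On the range of $\mathcal Q$ we have $H_b\ge\sigma_{j+1}$. For $\mathrm{Re}\,z>-\theta_{j+1}$, the operator $\mathcal QL_j^{-1}=\int\mathcal QU(X)R_j(dX)$ thus has norm at most $C/\sigma_j$. By Eq. (13), a Neumann series inverts $\mathcal QF_j\mathcal Q$. The Schur complement is

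$$
F_{j+1}=\mathcal PF_j\mathcal P+V_{j+1},\qquad
V_{j+1}=\sum_{n\ge2}(-1)^{n-1}\,\mathcal PW_j\big(\mathcal QL_j^{-1}W_j\big)^{n-1}\mathcal P, \tag{15}
$$

and it inherits property (iii). Because monomials are normal ordered, $\mathcal PF_j\mathcal P$ is given by the same interactions as $F_j$, now acting on $\mathcal F_{j+1}$.

It remains to write $V_{j+1}$ as an interaction and bound it. It is an integral of chains

$$
\mathcal PM_1\,\mathcal QU(X_1)\,M_2\cdots\mathcal QU(X_{n-1})\,M_n\mathcal P=\sum_I\pm\,\mathcal A_I\,M_I . \tag{16}
$$

We call the factors $\mathcal QU(X_l)$ *links*. The sum runs over subsets $I$ of the legs. The number $\mathcal A_I$ is the vacuum expectation of the chain at $z=0$, $p=0$, with only the legs in $I$ kept. The monomial $M_I$ results from deleting these legs and the projections, and normal ordering the rest by Eq. (10) with anticommutators dropped.

Equation (16) is the fermionic form of the reordering in Ref. [14]. To obtain it, split each leg into its shell part and its part below the shell. Each term factorizes into a shell expectation and an operator on $\mathcal F_{j+1}$. Apply Wick's theorem to that operator, and recombine its contracted part with the shell expectation. Equation (16) defines the measure $V_{j+1}$ and preserves the symmetries in (i).

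A *line* is a pair consisting of an annihilation leg and a creation leg to its right, both in $I$. Its displacement $d$ is the sum of the two positions $\rho$ and the vectors $r$ of all factors $U$ between the legs. We claim that for every link $l$,

$$
|\mathcal A_I|\le C\gamma_j^{|I|}\,e^{-\sigma_{j+1}(t_1+\dots+t_{n-1})}\sum_{\text{lines across }l}\langle d\rangle^{-1/2}. \tag{17}
$$

To prove this, write $\mathcal Q=\int_{\rm shell}a_k^\dagger(1+\mathcal N)^{-1}a_k\,d^2k$ in link $l$, where $\mathcal N$ counts shell excitations. Move $a_k$ to the right and $a_k^\dagger$ to the left. Since $a_k\mathcal Q=a_k$ and $\mathcal Qa_k^\dagger=a_k^\dagger$, they delete each $\mathcal Q$ that they pass. Each surviving term belongs to one line across $l$. It contains a contraction that obeys

$$
\Big|\int_{\rm shell}u_\pm^2\,e^{-s\omega_k-ik\cdot d}\,d^2k\Big|\le C\gamma_j^2\,e^{-\sigma_{j+1}s}\,\langle d\rangle^{-1/2}. \tag{18}
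$$

Here $s$ is at least the total time of the links crossed, and we used the Bessel bound $|J_0(u)|\le C(1+u)^{-1/2}$. In the remaining expectation, each leg has norm at most $\gamma_j$. Each uncrossed link has norm at most $e^{-\sigma_{j+1}t}$, and every other factor has norm at most one. This proves Eq. (17).

We next bound the spatial weight. Let $w_f$ be the weight at scale $j$ of one of the $2n-1$ factors $f$ of the chain. Each factor contributes at most one vector to any position label of $M_I$, and at most one to $d$. Thus

$$
w_{j+1}(M_I)^2\le2n\sum_fw_f^2 .
$$

When $f$ is a monomial, $w_f^2$ is covered by the norm (11), and we use Eq. (17) with $l=1$. When $f$ is link $l$, we use Eq. (17) for that link. Then $w_l\le C\langle d\rangle\prod_{f\ne l}w_f$, so

$$
w_l^2\,\langle d\rangle^{-1/2}\le C\,w_l^{7/4}\,\langle d\rangle^{-1/4}\prod_{f\ne l}w_f^{1/4}.
$$

In both cases we integrate over $X_l$ first. Equation (14) with $\beta=1/4$ gives $C\sigma_j^{-1+1/8}$. Every other link gives $C\sigma_j^{-1}$. There are at most $|I|^2\le2\cdot2^{|I|}$ lines, and for a chain with $J$ legs,

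$$
\sum_I|I|^2\,\gamma_j^{|I|}(4\gamma_{j+1})^{J-|I|}\le2\,(4\gamma_j)^J .
$$

Collecting these bounds and using Eq. (13), we find

$$
\|V_{j+1}\|_{j+1}\le C\sigma_j^{1/8}\sum_{n\ge2}n^2\Big(\frac C{\sigma_j}\Big)^{n-1}\|W_j\|_j^n\le C_1|g|^2\sigma_{j+1}^{9/8}.
$$

The last inequality fixes $C_1$, independently of $j$ and $D$.

Finally let $|\zeta|\le\sigma_{j+1}/8$. The second bound in Eq. (13) remains valid with $E_j-\zeta$ in place of $E_j$. Hence

$$
|L_{j+1}(\zeta-E_j,p_0)-\zeta|\le\tfrac12|\zeta|+\|V_{j+1}\|_{j+1}.
$$

By Rouché's theorem there is exactly one zero $\zeta$ in this disc, and $|\zeta|\le2\|V_{j+1}\|_{j+1}$. Setting $E_{j+1}=E_j-\zeta$ completes the induction.

### 4.3 Energy, residue and effective masses

Put $E_\infty=\lim E_j$, $E=gn_b+E_\infty$ and $S=\lim e^{E_\infty t}S_j$. By Eq. (12) and property (ii), this measure has $\eta\le C|g|^2$ and $\hat S(0,p_0)=E_\infty$. With $B$ as in Sec. 3.2,

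$$
L_j(z-E_\infty,p)=z+\varepsilon(p)+\hat B(z,p)+O\big(|g|^2\sigma_j^{9/8}\big), \tag{19}
$$

uniformly in $p$ and $\mathrm{Re}\,z\ge0$.

Fix $\mathrm{Re}\,z>0$. By Eqs. (8) and (19), the legless part of $F_j(z-E_\infty)$ has a uniformly bounded inverse for large $j$. The remaining part $W_j$ tends to zero. Property (iii) now gives Eq. (3) with $\Sigma=\hat B$.

Schur complements preserve analyticity, so $L_j=\langle0|F_j|0\rangle$ is jointly analytic in $g$ and $z$. Its simple zero $-E_j$ is analytic in $g$. The uniform limit $E$ is then analytic, and so are $G$ and $\Sigma$.

By evenness,

$$
\Sigma(p,z)=\int\big[e^{-zt}\cos(p_xx)\cos(p_yy)-\cos(bx)\big]S(dX).
$$

The bracket divided by $|z|+\varepsilon(p)$ is bounded by $C(t+\tau)$, which is integrable against $|S|$. Dominated convergence gives Eq. (4) with

$$
\frac1Z=1-\int t\cos(bx)\,S,\qquad \alpha_x=-\int\frac{x\sin(bx)}{2b}\,S,\qquad \alpha_y=-\frac12\int y^2\,S\quad(D>0).
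$$

For $b=0$ the second integrand is $x^2/2$. For $D\le0$ we have $p_y^2=o(\varepsilon)$, so $\alpha_y$ is absent. The bounds on the coefficients follow from $\eta\le C|g|^2$. The coefficients are pointwise limits of bounded analytic difference quotients of $\Sigma$, so they are analytic by Vitali's theorem. This proves Result 1.

For real $g$, Eq. (4) shows that $E^*$ is the polaron band near its minima. Its parameters are

$$
\frac1{2m_x^*}=Z(1+\alpha_x)\quad(D\ge0),\qquad \frac1{2m_y^*}=Z\Big(\frac1{2D}+\alpha_y\Big)\quad(D>0),\qquad v_y^*=Zv_y\quad(D\le0).
$$

In this model the dressed band therefore still has its semi-Dirac point at exactly $D=0$.

### 4.4 Comparison with the ladder approximation

At fixed $z$ and very small $g$, the Neumann series identifies the Taylor coefficient $\Sigma_n$ of $\Sigma$. It is the sum of all self-energy diagrams of order $n$, including the counterterm $-E$. Cauchy's estimate applied to Eq. (3) gives

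$$
|\Sigma_n(p,z)|\le Cg_0^{2-n}\big(|z|+\varepsilon(p)\big).
$$

The condition $\Sigma_n(p_0,0^+)=0$ fixes the coefficients of $E$.

Let $\int_k$ and $\int_q$ run over particles and holes, each with measure $d^2k/(2\pi)^2$. Put $Q=k-q$, $\omega_{kq}=\omega_k+\omega_q$ and $\Delta=\omega_{kq}+\varepsilon(p_0-Q)$. Then

$$
E=gn_b-g^2\!\int_k\!\int_q\frac1\Delta+g^3\Big[\int_q\Big(\int_k\frac1\Delta\Big)^2-\int_k\Big(\int_q\frac1\Delta\Big)^2\Big]+O(g^4),\qquad
Z=1-g^2\!\int_k\!\int_q\frac1{\Delta^2}+O(g^3),
$$

with errors uniform in $D$.

For $g<0$, the standard ladder energy [3] solves $E_L=\int_q[g^{-1}+\int_k(\Delta-E_L)^{-1}]^{-1}$. The pair propagator $\int_k\Delta^{-1}$ is bounded in $q$, because the region $\Delta\le a$ has area $O(a^{3/2})$. Expanding in $g$ gives

$$
E-E_L=g^3\int_k\Big[n_b\int_q\frac1{\Delta^2}-\Big(\int_q\frac1\Delta\Big)^2\Big]+o(g^3).
$$

The integral is strictly positive by the Cauchy-Schwarz inequality. The ladder energy is thus exact through second order and wrong at third order.

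For small $|g|$ the ladder self-energy is also real and analytic at all negative energies. The ladder spectral function therefore has a gap of about $|g|n_b$ above its pole. Result 2 shows that the exact spectral function has no such gap.

## 5 Spectral function for positive, zero and negative gap

Let $g\ne0$ be real, let $z>0$, and write $\Sigma(z)=\Sigma(p_0,z)$. We find the singularity of $\Sigma'''$ at $z=0$ and then convert it into Eq. (5). Define $\chi(a)=\sqrt a$ for $D>0$, $\chi(a)=a\ln(2+1/a)$ for $D=0$, and $\chi(a)=a$ for $D<0$.

### 5.1 Reduction to one soft pair

Three derivatives insert $-t^3e^{-zt}$ into the legless part of $e^{E_\infty t}V_{j+1}$. For $s=2,3$ we have $t^se^{-zt}\le C(z+\sigma_j)^{-s}e^{\sigma_jt/32}$. We therefore use the norm (11) without its spatial weight and with the exponent $E_\infty+\sigma_j/32$, which is smaller than $\theta_{j+1}$.

Suppose that an extra factor $\sigma_jt+\mathbf 1_{|M|\ge4}$ is inserted in this norm of $W_j$. Then $W_0$ contributes nothing, and the result is at most

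$$
C\sum_{i\le j}(\sigma_j/\sigma_i)^2\,\|V_i\|_i\le C\sigma_j^{9/8}. \tag{20}
$$

This improves on Eq. (13) by $\sigma_j^{1/8}$.

In a legless term all legs of the chain belong to $I$, and $M_1$ has only annihilation legs. Choose two of them, split each into its shell part and its lower part, and move them to the right until they contract. A shell part behaves as in Sec. 4.2. A lower part commutes with $\mathcal Q$, and its contraction obeys Eq. (18) without the exponential. We obtain Eq. (17) with a sum over two lines across link 1, each with its own factor $\langle d\rangle^{-1/2}$. The number of terms is polynomial in the number of legs and is absorbed as before.

Take $\beta=15/16$ and use $\langle d\rangle^{-1/2}\langle d'\rangle^{-1/2}\le\langle d\rangle^{-\beta}+\langle d'\rangle^{-\beta}$. By Eq. (14), the legless part of $V_{j+1}$ has norm at most $C\sigma_j^{1+\kappa\beta}$. Three kinds of terms gain a further factor $\sigma_j^{1/8}$:

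1. If $M_1$ has at least four legs, the gain comes from Eq. (20).
2. Suppose $M_1$ has two legs and the chain has at least six. Then we contract a third annihilation leg. Its line crosses some link $l\ge2$ and does not cross link 1. We integrate over $X_1$ first, and then over $X_l$ with exponent $1/4$ in Eq. (14).
3. Otherwise $n=2$ and both monomials have two legs. Here $t^3-t_1^3\le3(t-t_1)t^2$, and $t-t_1$ is the time carried by the monomials. Equation (20) gives the gain for this difference.

Since $\kappa\beta+1/8\ge\kappa+1/16$, these terms contribute to $\Sigma'''$ at most

$$
C\sum_j\sigma_j^{\kappa+1/16}(z+\sigma_j)^{-2}=O(z^{\kappa-2+1/16})=o\big(z^{-2}\chi(z)\big).
$$

What remains is one particle-hole pair, with all three derivatives acting on the link:

$$
\Sigma'''(z)=-\int_k\!\int_q|\Gamma_j(k,q,z)|^2\;\partial_z^3\frac1{L_j(z-E_\infty+\omega_{kq},\,p_0-Q)}+o\big(z^{-2}\chi(z)\big). \tag{21}
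$$

The index $j$ is fixed by $\sigma_{j+1}<\max(\omega_k,\omega_q)\le\sigma_j$. The vertex $\Gamma_j/(2\pi)^2$ is the amplitude of the pair $(k,q)$ in $W_j|0\rangle$, evaluated at $z-E_\infty$ and $p_0$. The two vertices are complex conjugates because $F_j$ is self-adjoint for real arguments.

The term $W_0$ contributes $g$ to $\Gamma_j$. Each $V_i$ with $i\le j$ contributes the transform of a finite measure. This is a continuous function of $k,q$ and $z\ge0$, independent of $j$. By Eq. (12) it is $O(g^2\sigma_i^{1/8})$, uniformly in $D$. Hence $\Gamma_j$ converges uniformly to a continuous function $\Gamma$. We define

$$
f(\hat n)=Z\,|\Gamma(k_F\hat n,k_F\hat n,0)|=|g|+O(g^2).
$$

This function is strictly positive for small $g_0$, and $f(-\hat y)=f(\hat y)$ by reflection symmetry.

### 5.2 The edge

Put $\zeta=z+\omega_{kq}$. By Eqs. (8) and (19), the denominator in Eq. (21) satisfies $|L_j|\ge(z+\Delta)/C$. By Eq. (12), $|L_j'|\le C$ and $|\partial_z^sL_j|\le C\zeta^{9/8-s}$ for $s=2,3$. Therefore

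$$
-\partial_z^3L_j^{-1}=6L_j'^{\,3}L_j^{-4}+O\big(\zeta^{-15/8}(z+\Delta)^{-2}\big). \tag{22}
$$

Appendix B gives the phase-space bound

$$
\int_k\!\int_q\mathbf 1\big[\omega_{kq}\le a,\ \varepsilon(p_0-Q)\le a'\big]\le Ca^2\chi(a')\qquad(a\le a'). \tag{23}
$$

Summing over dyadic values $z\le a\le a'$ shows that the error in Eq. (22) contributes $O(z^{1/8-2}\chi(z))$ to Eq. (21).

The main term is bounded by $C(z+\Delta)^{-4}$. For fixed $\Delta_0$, the region $\Delta>\Delta_0$ contributes $O(1)$. For $D<0$, the pairs with $\Delta\le a$ that scatter the impurity into the other cone occupy a volume $O(a^{7/2})$ (Appendix B). They contribute $O(z^{-1/2})$, which is also negligible.

In the remaining region $Q$ is small. Let $\hat n$ be the direction of $k+q$, and put $\Delta^*=\omega_{kq}+E^*(p_0-Q)$. As $\Delta_0\to0$ we have, uniformly for $z<\Delta_0$,

$$
Z|\Gamma_j|-f(\hat n)\to0,\qquad ZL_j'\to1,\qquad \frac{ZL_j}{z+\Delta^*}\to1 .
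$$

The last limit uses Eqs. (4) and (19) and the inequality $\sigma_j\le4\omega_{kq}$. It follows that

$$
\Sigma'''(z)\sim\frac6Z\int\frac{d\Phi(\omega)}{(z+\omega)^4},\qquad
\Phi(\omega)=\int_k\!\int_qf(\hat n)^2\,\mathbf 1\big[\Delta^*\le\omega,\ |Q|<Q_0\big], \tag{24}
$$

where $Q_0$ is small and fixed. Appendix B shows that $\Phi(\omega)$ is asymptotic to a positive constant times $\omega^2\chi(\omega)$.

Let $Y(z)=\Sigma(z)/z=\int_0^1\Sigma'(uz)\,du$. Then

$$
Y''(z)=\int_0^1u^2\,\Sigma'''(uz)\,du\sim\frac2Z\int\frac{d\Phi(\omega)}{\omega(z+\omega)^3}.
$$

This is of order $z^{-2}\chi(z)$. Integrating once shows that $Y'^2=o(Y'')$. Since $zG=1/(1+Y)\to Z$, we get $(zG)''\sim-Z^2Y''$. The spectral representation of $G$ turns this into

$$
\int\frac{\omega\,dN(\omega)}{(z+\omega)^3}\sim Z\int\frac{d\Phi(\omega)}{\omega(z+\omega)^3}. \tag{25}
$$

We now use Karamata's theorem for Stieltjes transforms (Theorem 1.7.4 of Ref. [17], moved to the origin by $\omega\to1/\omega$). Let $\mu$ be a finite positive measure on $(0,\infty)$, let $0<a<3$, and let $\ell$ be slowly varying at zero. The theorem states that $\mu((0,\omega])\sim\omega^a\ell(\omega)$ as $\omega\to0$ if and only if

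$$
\int\frac{\mu(d\omega)}{(z+\omega)^3}\sim z^{a-3}\ell(z)\int_0^\infty\frac{a\,u^{a-1}du}{(1+u)^3}\qquad(z\to0).
$$

Apply it to both sides of Eq. (25) with $a=1+\kappa$. This gives $\int_0^\omega\omega'\,dN\sim Z\int_0^\omega d\Phi/\omega'$. Integration by parts then yields

$$
N(\omega)\sim\frac{2+\kappa}{\kappa}\,\frac{Z\,\Phi(\omega)}{\omega^2}.
$$

Inserting Eqs. (B2)–(B4) proves Result 2.

## 6 Conclusions

At weak coupling, the self-energy of the semi-Dirac Fermi polaron is the sum of a convergent series, with bounds that are uniform through the merging of the Dirac points. Every truncation of the series for $E$ or $Z$ therefore has a controlled error. The three phases can be told apart by the continuum above the pole. In the integrated sense of Eq. (5), it begins as $\omega^{-1/2}$ in the gapped phase, as $\ln(1/\omega)$ at the semi-Dirac point, and as a step in the Dirac phase.

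The construction uses the band only through its reflection symmetry and Eqs. (6) and (7). For a parabolic band $K_t$ is Gaussian, and these bounds hold with $\tau=|r|^2$, $b=0$ and $\kappa=1/2$. Both results then hold in their $D>0$ form, with constants that depend on the impurity mass. This proves, for the integrated weight, the exponent predicted in Refs. [6,7], and it gives the amplitude to all orders.

We have not computed $g_0$, which depends on the cutoff. The zero-range limit, strong coupling, interband processes and the pointwise form of the spectral density are not covered.

## 7 Appendix

### A: Bounds on the bare propagator

Put $h(p)=\varepsilon(\varepsilon+2D_+)=h_x(p_x)+p_y^2$, where $h_x=(p_x^2+D)^2-D_+^2$. The standard subordination formula for a square root gives

$$
e^{-t\varepsilon}=\int_0^\infty e^{-sh}\,\pi_t(ds),\qquad \pi_t(ds)=\frac t{\sqrt{4\pi s^3}}\,e^{-(t-2sD_+)^2/4s}\,ds .
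$$

Here $\pi_t$ is a probability measure. Define $\tau_s=\sqrt s+D_+s$ and $l_s=\max(\sqrt{\tau_s},\,b\tau_s)$, so that $\tau_x(l_s)=\tau_y(\sqrt s)=\tau_s$.

The Laplace transform of $\pi_t$ at $1/s_0$ is $\exp[-t(\sqrt{D_+^2+1/s_0}-D_+)]$. It lies between $e^{-t/\tau_{s_0}}$ and $e^{-t/2\tau_{s_0}}$. Markov's inequality gives $\pi_t(\tau_s<a)\le e^{1-t/2a}$ and $\pi_t(\tau_s>a)\le2t/a$. With $\Xi_s=(1+\tau_s/t)^{7/8}$, it follows that

$$
\int\Xi_s\,(t/\tau_s)^c\,\pi_t(ds)\le C\qquad(0\le c\le2). \tag{A1}
$$

Next we write $e^{-sh_x}=\sum_\pm\Psi_s\big(l_s(\pm p_x-b)\big)$, with

$$
\Psi_s(u)=\begin{cases}
\frac12\exp[-\alpha^2u^4-2(1-\alpha)u^2],\quad\alpha=\sqrt s/\tau_s, & D\ge0,\\[1mm]
\frac12\exp[-u^2(u+2bl_s)^2], & D<0,\ bl_s\le1,\\[1mm]
\vartheta\big(1+\frac u{bl_s}\big)\exp\big[-u^2\big(2+\frac u{bl_s}\big)^2\big], & D<0,\ bl_s>1.
\end{cases}
$$

Here $\vartheta$ is a smooth step with $\vartheta(v)+\vartheta(-v)=1$ and $\vartheta(v)=0$ for $v\le-1/2$. These functions form a bounded set in Schwartz space.

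The kernel $\mathcal K_s$ of $e^{-sh}$ is thus a sum of two terms. Each is a phase times a Schwartz function dilated to widths $l_s$ and $\sqrt s$, with its $L^1$ norm preserved. Since $\tau(l_sx,\sqrt s\,y)\le\tau_s(2+|r|^2)$,

$$
\|\langle r-r_0\rangle^{-\beta}\mathcal K_s\|_{(t)}\le C_\beta\,\Xi_s\max(l_s,\sqrt s)^{-\beta}\le C_\beta\,\Xi_s\,\tau_s^{-\kappa\beta}.
$$

We used the local integrability of $|u|^{-\beta}$ along the wider direction. Equation (A1) now gives Eq. (7), and in particular $\|K_t\|_{(t)}\le C$.

The bound on $\nabla_{r'}K_t$ follows from this when $\tau(r')\ge t$. For $\tau(r')<t$ it suffices, by Eq. (A1), to show that

$$
\|\nabla_{r'}\mathcal K_s\|_{(t)}\le C\,\Xi_s\,\tau(r')/\tau_s .
$$

This is immediate if $\tau_s\le\tau(r')$. Otherwise $|x'|<l_s$ and $|y'|<\sqrt s$. In the rescaled momenta $(u,v)$ of either term, the multiplier is $\cos(bx'+ux'/l_s)\cos(vy'/\sqrt s)-\cos(bx')$. This function and each of its derivatives are bounded by a polynomial in $(u,v)$ times

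$$
\frac{x'^2}{l_s^2}+\frac{y'^2}s+\frac{|x'\sin bx'|}{l_s}\le\frac{2\tau(r')}{\tau_s}.
$$

Here we used the monotonicity of $\tau_x/x^2$ and $\tau_y/y^2$, together with $|x\sin bx|\le b\tau_x(x)$ and $b/l_s\le1/\tau_s$. The bound follows.

For the time derivative we use

$$
\varepsilon e^{-t\varepsilon}=\int_t^\infty e^{-2D_+(t'-t)}\,h\,e^{-t'\varepsilon}\,dt'.
$$

The function $sh\,e^{-sh}$ has the same Schwartz structure as $e^{-sh}$, and $1/s\le4/\tau_s^2+2D_+/\tau_s$. By Eq. (A1), the kernel of $he^{-t'\varepsilon}$ has norm $\|\cdot\|_{(t')}$ at most $C(t'^{-2}+D_+/t')$. Since $\|\cdot\|_{(t)}\le(t'/t)^{7/8}\|\cdot\|_{(t')}$, integration over $t'$ gives $\|\partial_tK_t\|_{(t)}\le C/t$. This completes the proof of Eq. (6).

### B: Particle-hole phase space

Write $(k+q)/2=\bar k\hat n$. For small $Q$, the conditions $|k|>k_F>|q|$ require $\hat n\cdot Q>0$. They confine $\bar k$ to an interval of length $\hat n\cdot Q$ within $O(|Q|)$ of $k_F$. Up to factors $1+O(|Q|)$,

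$$
\int_k\!\int_q=c_F\int d^2Q\int d\hat n\,(\hat n\cdot Q)_+,\qquad \omega_{kq}=v_F\,\hat n\cdot Q. \tag{B1}
$$

At fixed $Q$, the pairs with $\omega_{kq}\le a$ therefore have weight at most $Ca^2/|Q|$.

For small $a'$, the part of the set $\varepsilon(p_0-Q)\le a'$ near $Q=0$ is contained in

- $|Q|\le C\sqrt{a'}$ for $D>0$,
- $|Q_x|\le\sqrt{a'}$, $|Q_y|\le a'$ for $D=0$,
- $|Q|\le Ca'$ for $D<0$.

In each case the integral of $1/|Q|$ over this set is $O(\chi(a'))$.

For $D<0$ there is also the part $|Q-2p_0|\le Ca'$. There the radial integrals over $k$ and $q$ give $O(a^2)$. The projections of $k$ and $q$ on the Fermi circle span a chord within $O(a')$ of $2p_0$. Its direction restricts the sum of their polar angles to a set of measure $O(a')$. Its length restricts their difference to a set of measure $O(\sqrt{a'})$. This part thus has volume $O(a^2a'^{3/2})$.

When $a'$ is not small, the radial integrals alone give Eq. (23). This proves Eq. (23) in all cases. It remains to evaluate $\Phi$ from Eq. (B1).

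For $D>0$ write $Q=u\hat n+v\hat n_\perp$. Then $u=O(\omega)$, $v=O(\sqrt\omega)$ and $E^*=v^2/2m_\perp^*+o(\omega)$. Integrating $u\,du\,dv$ over $u>0$, $v_Fu+v^2/2m_\perp^*\le\omega$ gives

$$
\Phi(\omega)\sim\frac{8c_F}{15v_F^2}\,\omega^{5/2}\int d\hat n\,f(\hat n)^2\sqrt{2m_\perp^*(\hat n)}. \tag{B2}
$$

For $D=0$ fix a large number $\lambda$. The regions $|Q_x|<\lambda\omega$ and $|Q_x|>\sqrt\omega/\lambda$ contribute $O(\omega^3)$. Between them, $E^*=Z|Q_y|+O(\omega/\lambda^2)$ and $\hat n=\pm\hat y+O(1/\lambda)$. The angular integral is

$$
\frac{f(\hat y)^2}{v_F^2|Q_x|}\Big[(\omega-Z|Q_y|)_+^2+o(1)\,\omega^2\Big],
$$

where $o(1)\to0$ as $\lambda\to\infty$. In the leading term, the $Q_y$ integral gives $2\omega^3/3Z$ and the $Q_x$ integral gives $\ln(1/\omega)+O(1)$. Letting $\omega\to0$ and then $\lambda\to\infty$, we obtain

$$
\Phi(\omega)\sim\frac{2c_F}{3Zv_F^2}\,f(\hat y)^2\,\omega^3\ln\frac1\omega. \tag{B3}
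$$

For $D<0$ write $Q=u\hat e$. Then $\Delta^*=u\,[v_F\,\hat n\cdot\hat e+v^*(\hat e)+o(1)]$, and the radial integral gives

$$
\Phi(\omega)\sim\frac{c_F}3\,\omega^3\iint_{\hat n\cdot\hat e>0}d\hat n\,d\hat e\,\frac{f(\hat n)^2\;\hat n\cdot\hat e}{[v_F\,\hat n\cdot\hat e+v^*(\hat e)]^3}. \tag{B4}
$$
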